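\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbf G}
\newcommand{\cc}{\mathbf c}
\newcommand{\MM}{\mathcal M}
\newcommand{\DD}{\mathcal D}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\dist}{\operatorname{dist}}

\title{\textbf{The Optimal Exponent in Nondeterministic Graph Parameter Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a graph parameter with a witness of sample complexity $q$ can be estimated from $O(q^6\log^{20}q)$ random vertices, and that the exponent $6$ cannot be lowered. For weak nondeterministic testing, where the certificate is a node coloring, we show that the optimal exponent is $5/2$.
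\end{abstract}

\section{Introduction}

This paper determines how much a certificate can help when a graph parameter is estimated from a uniform sample of vertices.

A \emph{graph parameter} is a non-negative, isomorphism invariant function of simple graphs. A \emph{$k$-colored digraph} assigns a color from $[k]$ to every ordered pair of distinct vertices, and parameters of such objects are defined in the same way. We write $\G(q,G)$ for the subgraph of $G$ induced by a uniformly random set of $q$ vertices.

\begin{definition}
A parameter $f$ is testable if for every $\varepsilon>0$ there is an integer $q_0\ge1/\varepsilon$ such that
\[
\PP\big(|f(G)-f(\G(q,G))|>\varepsilon\big)<\varepsilon
\qquad\text{whenever } q_0\le q\le|V(G)|.
\]
The least such $q_0$ is the sample complexity $q_f(\varepsilon)$.
\end{definition}

The nondeterministic version goes back to Lov\'asz and Vesztergombi \cite{LV}.

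\begin{definition}
Let $1\le m<k$. A $k$-colored digraph $\GG$ is a $(k,m)$-coloring of the simple graph $G$, called its shadow, if $uv\in E(G)$ exactly when $(u,v)$ or $(v,u)$ has a color in $[m]$. A graph parameter $f$ is nondeterministically testable with witness $g$ if $g$ is a testable parameter of $k$-colored digraphs and $f(G)$ is the maximum of $g(\GG)$ over the $(k,m)$-colorings $\GG$ of $G$.
\end{definition}

\subsection{Previous work}

Lov\'asz and Vesztergombi \cite{LV} proved that nondeterministic testability implies testability. Their argument uses graph limits and gives no bound on $q_f$. Gishboliner and Shapira \cite{GS} obtained a tower-type bound from the regularity lemma, and Karpinski and Mark\'o reduced the tower to three exponentials.

\begin{theorem}[\cite{KM}]\label{thm:km}
If $f$ is nondeterministically testable with witness $g$, then $q_f(\varepsilon)\le\exp\exp\exp(c\,q_g^2(\varepsilon/2))$, where $c$ depends only on $k$.
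\end{theorem}

For certificates that are node colorings they proved a single exponential bound. In both settings they asked for better upper bounds and for non-trivial lower bounds. Extensions to hypergraphs appear in \cite{KM2,KM3}.

Two recent results bring the problem into the polynomial range. Bernasconi, Castiglioni, Celli, Farina and Malavolta \cite{BCCFM} showed that the value of a dense constraint satisfaction problem can be estimated from a sample of size polynomial in the arity, the inverse accuracy and the logarithm of the alphabet size. Carenini and Seth used this to prove the following.

\begin{theorem}[\cite{CS}]
If a graph property has an $\varepsilon$-tester with $q(\varepsilon)\ge1$ edge queries for every $\varepsilon$, then the distance to it can be estimated within $\varepsilon$ with $\mathrm{poly}(q(c\varepsilon),1/\varepsilon)$ queries, where $c>0$ is absolute.
\end{theorem}

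Their proof replaces an optimization over graphs, examined on $q$ vertices, by an optimization over node labels of length $O(q^6/\varepsilon^2)$, and then applies \cite{BCCFM}. This reduction appears to carry over to arbitrary witnesses. We therefore regard a polynomial bound with a large exponent, rather than Theorem~\ref{thm:km}, as the benchmark. We know of no earlier non-trivial lower bound for $q_f$ in terms of $q_g$.

\subsection{Our contribution}

We find the exact exponent.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds. Let $f$ be nondeterministically testable with a witness $g$ of $k$-colored digraphs, let $0<\varepsilon\le1/2$, and put $q=q_g(\varepsilon/2)$. Then
\[
q_f(\varepsilon)\le C\,q^6\log^{20}(kq).
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $1\le m<k$ there is a nondeterministically testable parameter $f$ with witness $g$ such that, along a sequence $\varepsilon\to0$,
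\[
q_f(\varepsilon)\ge q_g(\varepsilon/2)^{6-o(1)}.
\]
\end{theorem}

The upper bound also holds in property testing. The lower bound applies to every estimator that looks at a random induced subgraph, and not only to $f(\G(q,G))$. For node colorings we prove matching bounds with exponent $5/2$, where the upper bound holds for uniform hypergraphs of every rank.

The exponent $6$ arises as follows. A sample of size $q$ contains about $N=q^3$ triples, so it can enforce constraints on triples of density $1/N$. Such constraints let each vertex certify an entry of a table of about $N^2$ bits stored in the edge colors. A sample of far fewer than $N^2$ vertices can then choose the table to suit itself. For the upper bound we extend an optimal coloring of the sample one vertex at a time, and show that about $q^6$ bits of the coloring determine how well any new vertex can be attached.

Several tools come from elsewhere. Greedy extension was used for Max-Cut by Mathieu and Schudy \cite{MS}; for the optimal sample complexity of Max-Cut see the recent papers \cite{BW,BK}. Discrete derivatives of the test serve as distinguishers in \cite{CS}, there with respect to edges. We use the minimax theorem as in the dense model theorem \cite{RTTV}, as well as chaining \cite{Du}, multilevel Monte Carlo estimation \cite{Gi} and an offset Rademacher inequality \cite{LRS}. The lower bound combines the idea of birthday repetition \cite{AIM} with the local decoding of Reed--Muller codes, see \cite{Ye}.

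\subsection{Outline of the paper}

Section~\ref{sec:tools} sets up notation and proves the compression lemma, our main tool. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:weak} deals with weak nondeterminism, and Section~\ref{sec:further} lists open questions.

\section{Local tests and the compression lemma}\label{sec:tools}

Logarithms are natural, $k\ge2$, and implied constants are absolute. A \emph{coloring of rank} $r\in\{1,2\}$ of a finite set assigns a color from $[k]$ to each ordered $r$-tuple of distinct elements.

\begin{definition}
Let $q\ge2$. A $q$-test of rank $r$ on a set $U$ assigns a number $\phi(A,c)\in[0,1]$ to each $q$-subset $A\subset U$ and each coloring $c$ of $A$ of rank $r$. For a coloring $c$ of a finite $S\subset U$ with $|S|\ge q$, let $\Phi(S,c)$ be the average of $\phi(A,c|_A)$ over the $q$-subsets $A$ of $S$, and let $\opt(S)=\max_c\Phi(S,c)$.
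\end{definition}

We omit $c$ when it is clear from the context. Our first lemma says that single elements have little influence on such averages.

\begin{lemma}\label{lem:infl}
Let $|R|=t>q\ge1$, let $\psi$ be a real function on the $q$-subsets of $R$, and let $\overline\psi(B)$ be its average over the $q$-subsets of $B$. The numbers $\gamma_v=\overline\psi(R)-\overline\psi(R-v)$, $v\in R$, have sum zero, and
\[
\frac1t\sum_{v\in R}\gamma_v^2\le\frac{q}{(t-1)(t-q)}\,\overline{\psi^2}(R).
\]
In particular, $\sum_v\gamma_v^2\le2\,\overline{\psi^2}(R)$ if $t=2q$.
\end{lemma}

\begin{proof}
For a uniform $q$-subset $A$ put $\chi_v=1-\frac t{t-q}\mathbf 1[v\notin A]$. Then $\gamma_v=\E[\chi_v\psi(A)]$, $\sum_v\chi_v=0$ and $\E\chi_v^2=\frac q{t-q}$. By symmetry, the largest eigenvalue of the Gram matrix of the $\chi_v$ is $\frac t{t-1}\cdot\frac q{t-q}$. The sum $\sum_v\gamma_v^2$ is at most this eigenvalue times $\E\psi(A)^2$.
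\end{proof}

Our approximations will be close to an interval, but not necessarily to each other. The following device turns them into a sequence with small increments. The \emph{tracking sequence} of reals $x_1,\dots,x_J$ starts at $u_0=0$, and $u_n$ is the point of $[u_{n-1}-2^{-n},u_{n-1}+2^{-n}]$ nearest to $x_n$.

\begin{lemma}\label{lem:track}
Let $I$ be a closed interval meeting $[-1,1]$, and call $n$ bad if $\dist(x_n,I)>2^{-n}$. Then $\dist(u_J,I)\le2^{-J}+\sum_{n\text{ bad}}2^{2-n}$.
\end{lemma}

\begin{proof}
Let $I_n=I+[-2^{-n},2^{-n}]$, so $u_0\in I_0$. If $u_{n-1}\in I_{n-1}$, then $u_{n-1}$ is within $2^{-n}$ of $I_n$; if also $x_n\in I_n$, it follows that $u_n\in I_n$. This settles the case without bad indices. If $n$ is the first bad index, then $u_{n-1}\in I_{n-1}$ and $|u_J-u_{n-1}|\le2^{1-n}$.
\end{proof}

We will measure errors relative to second moments. For $\tau>0$ and random variables $\xi,\zeta$ with values in $[-1,1]$, let $D_\tau(\xi,\zeta)$ be the hyperbolic distance between the points $(\E\xi,\tau+\E\xi^2)$ and $(\E\zeta,\tau+\E\zeta^2)$ of the upper half-plane. It is symmetric and satisfies the triangle inequality.

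\begin{lemma}\label{lem:hyp}
\begin{enumerate}
\item[(a)] If $D_\tau(\xi,\zeta)\le\gamma\le1$, then $|\E\xi^j-\E\zeta^j|\le2\gamma(\tau+\E\xi^2)$ for $j=1,2$.
\item[(b)] If $\gamma\le1/2$ and $|\E\xi^j-\E\zeta^j|\le\gamma(\tau+\E\xi^2+\E\zeta^2)$ for $j=1,2$, then $D_\tau(\xi,\zeta)\le4\gamma$.
\item[(c)] If $\gamma\le1$ and $\hat\xi$ has the empirical distribution of $M$ independent copies of $\xi$, then $\PP(D_\tau(\xi,\hat\xi)>\gamma)\le4\exp(-M\gamma^2\tau/40)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P,P'$ be the two points and $y,y'$ their heights. A curve of hyperbolic length at most $\gamma$ starting at $P$ has Euclidean length at most $(e^\gamma-1)y\le2\gamma y$, which gives (a). In (b) we have $|P-P'|\le\sqrt2\gamma(y+y')$ and $4yy'\ge\frac34(y+y')^2$, and we use $D_\tau\le2\sinh(D_\tau/2)=|P-P'|/\sqrt{yy'}$. For (c), both $\xi$ and $\xi^2$ have variance at most $y$. Apply Bernstein's inequality to each with deviation $\gamma y/4$, and then apply (b).
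\end{proof}

We turn to the compression lemma. Let $1\le p\le s$, let $V$ be a set of $2s$ elements, and put
\[
\Sigma=[k]^2,\qquad \ell=\ell(s)=\lceil\log(2sk^2)\rceil,\qquad\lambda=\ell^{-2}.
\]
We always assume that $\ell$ exceeds a suitable absolute constant. A \emph{configuration} $\cc=(S,c)$ consists of an $s$-subset $S\subset V$ and a coloring $c$ of $S$ of rank $2$. Let $\MM(S)$ be the set of probability measures on $S\times\Sigma$ with uniform first marginal.

\begin{definition}
A local family gives, for every $v\in V$ and every configuration $\cc=(S,c)$, a symmetric function $d_v=d_v^\cc\colon(S\times\Sigma)^p\to[-1,1]$ whose value at $((i_1,a_1),\dots,(i_p,a_p))$ depends on $\cc$ only through the restriction of $c$ to $\{i_1,\dots,i_p\}$. For a probability measure $\mu$ on $S\times\Sigma$, the random variable $d_v[\mu]$ is the value of $d_v$ at $p$ independent points of law $\mu$.
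\end{definition}

In the application, $\mu$ is a randomized coloring of the pairs between $v$ and $S$, and $\E d_v[\mu]$ measures the gain from attaching $v$ in this way.

\begin{lemma}[Compression Lemma]\label{lem:comp}
Fix a local family and $1/s\le\delta\le1$. The configurations can be partitioned into $\exp(O(\ell^{17}p^4/\delta^2))$ classes with the following property. If $\cc=(S,c)$ and $\cc'=(S',c')$ lie in the same class, then for every $\mu\in\MM(S)$ there is a $\nu\in\MM(S')$ with
\[
D_\delta\big(d_v^{\cc}[\mu],d_v^{\cc'}[\nu]\big)=O(\lambda)\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
Put $\theta=\delta/p$ and let $J$ be the least integer with $2^{-J}\le\lambda\theta$. Then $2^J\le2\ell^2p/\delta\le e^{3\ell}$, so $J=O(\ell)$. For $n\in[J]$ set
\[
M_n=\ell^42^n,\qquad L_n=3p\ell M_n,\qquad\tau_n=\frac{2^{-n}}{6\lambda},\qquad\eta_n=\frac{2^{n-J}}J.
\]
We will attach to every configuration two records, each of $O(\ell^3L_J^2)=O(\ell^{17}p^4/\delta^2)$ bits. A class consists of the configurations with the same two records.

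\medskip\noindent\emph{Step 1: probes.}
A \emph{probe} over $S$ is a tuple $\omega=(v,j,\sigma,j',w_2,\dots,w_{2p})$ with $v\in V$, $j,j'\in\{1,2\}$, $\sigma=\pm1$, and \emph{entries} $w_2,\dots,w_{2p}\in S\times\Sigma$. There are at most $e^{3p\ell}$ probes. For $w\in S\times\Sigma$ define
\[
\partial_\omega(w)=\overline{d_v^j}(w,w_2,\dots,w_{2p})-\overline{d_v^j}(w_2,\dots,w_{2p}),\qquad h_\omega(w)=\sigma\,\partial_\omega(w)^{j'}.
\]
Here $d_v^j$ is the $j$th power of $d_v$, and the bar denotes the average over all $p$-subsets of the positions. Since $\partial_\omega(w)$ is half the difference of two averages of $d_v^j$, it lies in $[-1,1]$.

For a distribution $\pi$ of probes, let $\partial[\pi,\mu]$ be the random variable $\partial_\omega(w)$ with independent $\omega\sim\pi$ and $w\sim\mu$. We say that $\mu$ and $\nu$ \emph{agree on} $\pi$ if
\[
D_\theta(\partial[\pi,\mu],\partial[\pi,\nu])=O(\lambda).
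\]
When the two measures belong to different configurations, each variable is computed in its own configuration. A \emph{product distribution} fixes $v,j,\sigma,j'$ and draws the entries independently.

\begin{claim}\label{cl:hybrid}
Let $\mu,\nu$ be probability measures on $S\times\Sigma$ that agree on every product distribution in which each entry has law $\mu$ or $\nu$. Then $D_\delta(d_v[\mu],d_v[\nu])=O(\lambda)$ for all $v$.
\end{claim}

To prove this, take $2p$ independent points, $n$ of law $\nu$ and the others of law $\mu$, and let $\xi_n$ be the value of $d_v$ at a random $p$-subset of them. Thus $\xi_0=d_v[\mu]$ and $\xi_{2p}=d_v[\nu]$ in distribution. For $n<2p$ let $\pi$ be a product distribution with the given $v,j$, with $n$ entries of law $\nu$ and the others of law $\mu$. Then
\[
\E\xi_{n+1}^j-\E\xi_n^j=\E\,\partial[\pi,\nu]-\E\,\partial[\pi,\mu].
\]
Apply Lemma~\ref{lem:infl} to $d_v^j$ on the $2p$ positions, and use the symmetry between points of the same law. This gives $\E\,\partial[\pi,\mu]^2\le2\E\xi_n^2/p$ if $n<p$, and $\E\,\partial[\pi,\nu]^2\le2\E\xi_{n+1}^2/p$ if $n\ge p$. In both cases Lemma~\ref{lem:hyp}(a) yields
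\[
|\E\xi_{n+1}^j-\E\xi_n^j|\le O(\lambda/p)\,(\delta+\E\xi_n^2+\E\xi_{n+1}^2),\qquad j=1,2.
\]
By Lemma~\ref{lem:hyp}(b), $D_\delta(\xi_n,\xi_{n+1})=O(\lambda/p)$. Summing over $n$ proves the claim.

\medskip
We will obtain agreement by duality. Put
\[
h_\pi(w)=\E_{\omega\sim\pi}h_\omega(w),\qquad h_\pi^\pm(w)=\E_{\omega\sim\pi}\big[h_\omega(w)\pm6\lambda h_\omega(w)^2\big],
\]
and for $i\in S$ let $H_\pi(i)=\max_{a\in\Sigma}h_\pi(i,a)$ and $H_\pi^\pm(i)=\max_{a\in\Sigma}h_\pi^\pm(i,a)$.

\begin{claim}\label{cl:dual}
Let $\Pi$ be a compact convex set of distributions of probes, closed under overwriting $(\sigma,j')$ by a constant. Let $\mathcal K$ be a compact convex set of probability measures, possibly in another configuration than $\mu$. If
\[
\int h_\pi^-\,d\mu\le\max_{\nu\in\mathcal K}\int h_\pi^+\,d\nu+O(\lambda\theta)\qquad\text{for all }\pi\in\Pi,
\]
then some $\nu\in\mathcal K$ agrees with $\mu$ on every $\pi\in\Pi$.
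\end{claim}

Indeed, the difference of the integrals is affine in $\pi$ and in $\nu$. By the minimax theorem, a single $\nu$ satisfies the inequality for all $\pi$. Since $h_\omega^2\le\partial_\omega^2$, the four choices of $(\sigma,j')$ give the hypothesis of Lemma~\ref{lem:hyp}(b) for $\partial[\pi,\mu]$ and $\partial[\pi,\nu]$, with $\tau=\theta$ and $\gamma=O(\lambda)$.

\medskip\noindent\emph{Step 2: lists and the first record.}
An \emph{$n$-list} is a sequence of $M_n$ probes, which we identify with its empirical distribution. There are at most $e^{L_n}$ such lists. For $i\in S$ define the pseudometric
\[
\Delta_n^i(\pi,\pi')=\max_{a\in\Sigma}D_{\tau_n}\big(h_\omega(i,a),h_{\omega'}(i,a)\big),\qquad\omega\sim\pi,\quad\omega'\sim\pi'.
\]
By Lemma~\ref{lem:hyp}(a),
\begin{equation}\label{eq:sandwich}
\Delta_n^i(\pi,\alpha)\le3\lambda\quad\Longrightarrow\quad H_\pi^-(i)-2^{-n}\le H_\alpha(i)\le H_\pi^+(i)+2^{-n}.
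\end{equation}
By Lemma~\ref{lem:hyp}(c), an $n$-list $\beta$ of independent samples from $\pi$ satisfies
\begin{equation}\label{eq:list}
\PP\big(\Delta_n^i(\pi,\beta)>\lambda\text{ for some }i\in S\big)\le4e^{\ell-\ell^2/240}\le2^{-J}.
\end{equation}

Let $\rho$ be the uniform measure on $S$. Let $\mathcal Y_n$ consist of the sets $\{i:H_\alpha(i)>z\}$ and $\{i:\Delta_n^i(\alpha,\beta)>2\lambda\}$, where $\alpha,\beta$ are $n$-lists and $z$ is real. Then $|\mathcal Y_n|\le e^{3L_n}$. Draw a sequence $T$ of $t=32JL_J$ independent points from $\rho$, and let $\rho_T$ be its empirical measure. If $\rho(Y)>\eta_n$, the Chernoff bound gives
\[
\PP(\rho_T(Y)<\rho(Y)/2)\le e^{-t\eta_n/8}=e^{-4L_n}.
\]
Hence we can fix $T$ so that
\begin{equation}\label{eq:net}
\rho(Y)\le2\rho_T(Y)+\eta_n\qquad\text{for all }n\in[J]\text{ and }Y\in\mathcal Y_n.
\end{equation}
The \emph{first record} consists of $T$ and the restriction of $c$ to $T$. It has $O(t^2\ell)=O(\ell^3L_J^2)$ bits. Call a probability measure on $T\times\Sigma$ \emph{spread} if its first marginal is at most $12\rho_T$ pointwise.

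\begin{claim}\label{cl:spread}
For every $\mu\in\MM(S)$ there is a spread measure $\tilde\mu$ that agrees with $\mu$ on every distribution of probes over $S$.
\end{claim}

Fix such a distribution $\pi$, and a value $z$ of $H_\pi^+$ with $\rho_T(H_\pi^+>z)\le1/12\le\rho_T(H_\pi^+\ge z)$. By \eqref{eq:list} and \eqref{eq:sandwich}, for each $n$ there is an $n$-list $\alpha$ with
\[
\{H_\pi^->z+3\cdot2^{-n}\}\subset\{H_\alpha>z+2\cdot2^{-n}\}\subset\{H_\pi^+>z+2^{-n}\}.
\]
So \eqref{eq:net} gives $\rho(H_\pi^--z>3\cdot2^{-n})\le2\rho_T(H_\pi^+-z>2^{-n})+\eta_n$. We have $|H_\pi^\pm|\le3/2$, and every real $x\le3$ satisfies
\[
x_+\le3\cdot2^{-J}+3\sum_{n=1}^J2^{-n}\mathbf 1[x>3\cdot2^{-n}],\qquad\sum_{n=1}^J2^{-n}\mathbf 1[x>2^{-n}]\le2x_+.
\]
It follows that
\[
\int h_\pi^-\,d\mu\le z+\int(H_\pi^--z)_+\,d\rho\le z+12\int(H_\pi^+-z)_+\,d\rho_T+6\cdot2^{-J}.
\]
Put mass $12\rho_T(i)$ on each $i$ with $H_\pi^+(i)>z$, distribute the remaining mass over $\{H_\pi^+=z\}$ in proportion to $\rho_T$, and give each $i$ a label maximizing $h_\pi^+(i,\cdot)$. The resulting measure $\nu$ is spread, and the right side above equals $\int h_\pi^+\,d\nu+6\cdot2^{-J}$. Now Claim~\ref{cl:dual} applies and proves the claim.

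\medskip\noindent\emph{Step 3: the second record.}
From now on, $\Pi$ is the convex hull of the product distributions all of whose entries have spread laws. It is compact. For every $n$-list $\alpha$ of probes over $T$ choose $\pi_\alpha\in\Pi$ with
\begin{equation}\label{eq:rep}
\Delta_n^i(\pi_\alpha,\alpha)\le\lambda\qquad\text{for all }i\in T,
\end{equation}
if this is possible, and an arbitrary $\pi_\alpha\in\Pi$ otherwise. Also fix a representation of $\pi_\alpha$ as a finite mixture of such product distributions. By locality, these choices can be made as a function of the first record alone.

Suppose that an $n$-list $\alpha_n$ over $T$ is given for each $n\in[J]$. Independently draw $i$ from $\rho$ and, for each $n$, an $n$-list $\beta_n$ of independent samples from $\pi_{\alpha_n}$. Let $(u_n)$ be the tracking sequence of $H_{\beta_1}(i),\dots,H_{\beta_J}(i)$, and put
\[
I(\alpha_1,\dots,\alpha_n)=\E(u_n-u_{n-1}).
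\]

\begin{claim}\label{cl:record}
There is a second record of $O(J^3L_J^2)$ bits which, together with the first, determines every $I(\alpha_1,\dots,\alpha_n)$ up to an error of $2^{-J}/J$.
\end{claim}

Fix $n$, and let $P$ be a sequence of $96pM_n$ independent points of law $\rho_T$, independent of $i$. The lists $\beta_1,\dots,\beta_n$ have fewer than $4pM_n$ entries in total, and we generate them from $P$ by rejection sampling. For each probe, first choose a component of the mixture. To produce an entry whose law has first marginal $\rho^*\le12\rho_T$, read new points $x$ of $P$, accepting each with probability $\rho^*(x)/(12\rho_T(x))$. At the first acceptance, draw the label from its conditional law.

Each trial succeeds with probability $1/12$, whatever the target law is. If $P$ were infinite, the output would thus have the correct law and be independent of the number of trials. By Markov's inequality, the event $\mathcal E$ that the finite sequence $P$ suffices has probability at least $1/2$. Therefore
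\[
Z(i,P)=\frac{\E[(u_n-u_{n-1})\mathbf 1_{\mathcal E}\mid i,P]}{\PP(\mathcal E)}
\]
has mean $I(\alpha_1,\dots,\alpha_n)$, and $|Z|\le2^{1-n}$. By locality, for every choice of $\alpha_1,\dots,\alpha_n$ the value $Z(i,P)$ can be computed from the first record and $O(L_n)$ further bits: $i$, $P$, and the colors between $i$ and $P$.

Take $N_n=24J^24^{J-n}L_n$ independent copies of $(i,P)$. By Hoeffding's inequality, the average of $Z$ over them misses its mean by more than $2^{-J}/J$ with probability at most $2e^{-3L_n}$. There are at most $e^{2L_n}$ tuples $(\alpha_1,\dots,\alpha_n)$, so some choice of the copies works for all tuples. Recording it takes $O(N_nL_n)=O(J^2L_J^2)$ bits. Doing this for every $n$ proves the claim.

\medskip\noindent\emph{Step 4: comparing two configurations.}
Let $\cc$ and $\cc'$ have the same records, and let $\pi\in\Pi$. By \eqref{eq:list} there are $n$-lists $\alpha_n$ over $T$ with $\Delta_n^i(\pi,\alpha_n)\le\lambda$ for all $i$, in both configurations at once. In particular \eqref{eq:rep} holds for each $\alpha_n$, since $\pi$ was an admissible choice of $\pi_{\alpha_n}$.

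Consider the experiment of Step 3 in either configuration. By \eqref{eq:list} and \eqref{eq:rep}, with probability at least $1-2^{-J}$ the set $Y=\{i:\Delta_n^i(\alpha_n,\beta_n)>2\lambda\}$ misses $T$. In that case $\rho(Y)\le\eta_n$ by \eqref{eq:net}. For $i\notin Y$ we have $\Delta_n^i(\pi,\beta_n)\le3\lambda$. So by \eqref{eq:sandwich}, the index $n$ is bad for the interval $[H_\pi^-(i),H_\pi^+(i)]$ with probability at most $\eta_n+2^{-J}$. This interval contains $H_\pi(i)\in[-1,1]$, and Lemma~\ref{lem:track} gives
\[
\int H_\pi^-\,d\rho-9\cdot2^{-J}\le\sum_{n=1}^JI(\alpha_1,\dots,\alpha_n)\le\int H_\pi^+\,d\rho+9\cdot2^{-J}.
\]
By Claim~\ref{cl:record}, the middle terms for $\cc$ and $\cc'$ differ by at most $2\cdot2^{-J}$. Use the left inequality for $\cc$ and the right one for $\cc'$. For $\mu\in\MM(S)$ we obtain
\[
\int h_\pi^-\,d\mu\le\max_{\nu\in\MM(S')}\int h_\pi^+\,d\nu+20\lambda\theta.
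\]
By Claim~\ref{cl:dual}, some $\nu\in\MM(S')$ agrees with $\mu$ on all of $\Pi$.

Let $\tilde\mu$ and $\tilde\nu$ be the spread measures given by Claim~\ref{cl:spread} in $\cc$ and $\cc'$, respectively. By the triangle inequality they agree on $\Pi$. Both are supported on $T\times\Sigma$, where the configurations coincide, and $\Pi$ contains all product distributions built from them. So Claim~\ref{cl:hybrid} applies to each of the pairs $(\mu,\tilde\mu)$, $(\tilde\mu,\tilde\nu)$ and $(\tilde\nu,\nu)$. One more use of the triangle inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We first pass to sampling with replacement. Fix a $q$-test $\phi$ on a finite set $U$, and let $X_1,X_2,\dots$ be independent uniform points of $U$. They define a random $q$-test $\phi_X$ on the positive integers: $\phi_X(A,c)$ is $0$ if $X$ is not injective on $A$, and otherwise it is the value of $\phi$ on $X(A)$ with the transported coloring. Define $\Phi_X$ and $\opt_X$ accordingly, and put
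\[
F(s)=\E\opt_X([s]).
\]

\begin{lemma}\label{lem:iid}
For tests of rank $1$ or $2$ we have $\limsup_{s\to\infty}F(s)\le\opt(U)$. If $q\le s\le|U|$ and $S$ is a uniform $s$-subset of $U$, then $\E\opt(S)\le F(s)+q^2/s$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ and $s\ge|U|$. With probability tending to $1$ as $s\to\infty$, each point of $U$ occurs among $X_1,\dots,X_s$ at least once and at most $(1+\gamma)s/|U|$ times. Given a coloring $c$ of $[s]$, choose independently a random occurrence of every point. This defines a coloring of $U$ of expected value at least
\[
\binom{|U|}q^{-1}\binom sq\Big(\frac{|U|}{(1+\gamma)s}\Big)^q\Phi_X([s],c)\ge(1+\gamma)^{-q}\Phi_X([s],c).
\]
The first assertion follows.

For the second, generate $X_1,\dots,X_s$ by drawing their pattern of equalities independently of $S$, and mapping its classes into $S$ by a uniform injection. Pull back an optimal coloring of $S$, coloring pairs with equal images arbitrarily. The map $X$ is injective on a given $q$-set $A$ with probability at least $1-q^2/|U|$, and then $X(A)$ is a uniform $q$-subset of $S$. Hence $F(s)\ge\E\opt(S)-q^2/|U|$.
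\end{proof}

The next lemma bounds the loss caused by one more vertex.

\begin{lemma}\label{lem:step}
For a test of rank $2$ and $s\ge4q^2$,
\[
F(s)-F(s+1)\le O\Big(\frac1{s\ell^2}+\frac{\ell^{10}q^3}{s^{3/2}}\Big).
\]
\end{lemma}

\begin{proof}
Condition on $X_1,\dots,X_{2s}$, and let $V=[2s]$ and $p=2q-1$. We define a local family. If $v,i_1,\dots,i_p$ are not distinct, put $d_v((i_1,a_1),\dots,(i_p,a_p))=0$. Otherwise color $R=\{i_1,\dots,i_p\}$ by $c$, color the two ordered pairs between $v$ and $i_n$ by the components of $a_n$, and let the value be $\Phi_X(R+v)-\Phi_X(R)$. For a large absolute constant $C_0$ put
\[
b(v)=b_\cc(v)=\max_{\mu\in\MM(S)}\E d_v[\mu],\qquad b^-(v)=\max_{\mu\in\MM(S)}\big(\E d_v[\mu]-C_0\lambda\,\E d_v[\mu]^2\big).
\]

Let $v\notin S$ and $\mu\in\MM(S)$. Independently for each $i\in S$, color the pairs between $v$ and $i$ according to $\mu(\cdot\mid i)$. Let $\Phi_v$ be the expected average of $\phi_X$ over the $q$-subsets of $S+v$ containing $v$. Then
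\[
\E d_v[\mu]=\frac\kappa2(\Phi_v-\Phi_X(S)),\qquad\E\Phi_X(S+v)-\Phi_X(S)=\frac q{s+1}(\Phi_v-\Phi_X(S)),
\]
where $\kappa\ge1/2$ is the probability that $p$ independent points of $S$ are distinct. Thus
\begin{equation}\label{eq:new}
\opt_X(S+v)\ge\Phi_X(S,c)+\frac{2q}{\kappa(s+1)}\,b(v)\qquad(v\notin S).
\end{equation}

For $v\in S$, let $\mu_v$ label each $i\ne v$ by the actual colors between $v$ and $i$, and label $v$ arbitrarily. Lemma~\ref{lem:infl}, applied to the $2q$-subsets of $S$, gives $\sum_{v\in S}\E d_v[\mu_v]=0$ and $\frac1s\sum_{v\in S}\E d_v[\mu_v]^2\le1/q$. Hence
\begin{equation}\label{eq:old}
\frac1s\sum_{v\in S}b^-(v)\ge-C_0\lambda/q.
\end{equation}

It remains to transfer \eqref{eq:old} to the points outside $S$. For $1\le n\le J_0=\lfloor\log_2s\rfloor$ apply Lemma~\ref{lem:comp} with $\delta=2^{-n}$, and let $x_n(v)$ be the minimum of $b_{\cc'}(v)$ over all $\cc'$ in the class of $\cc$. By Lemma~\ref{lem:hyp}(a), and since $C_0\lambda\le1$,
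\begin{equation}\label{eq:between}
b^-(v)-2^{-n}\le x_n(v)\le b(v).
\end{equation}
Let $(u_n(v))$ be the tracking sequence of $(x_n(v))$. Lemma~\ref{lem:track} gives
\begin{equation}\label{eq:un}
b^--2^{-n}\le u_n\le b+2^{-n}\qquad\text{on }V.
\end{equation}
The function $u_n-u_{n-1}$ is bounded by $2^{-n}$ and is determined by the classes of $\cc$ in the first $n$ partitions. As $\cc$ varies, it therefore ranges over $\exp(O(\ell^{17}q^44^n))$ functions.

Now let $S$ contain a uniformly random element of each pair $\{i,s+i\}$, independently for $i\in[s]$, and let $c$ be an optimal coloring of $S$. Write
\[
\Gamma(u)=\frac1s\Big(\sum_{v\in S}u(v)-\sum_{v\in V\setminus S}u(v)\Big).
\]
For a fixed function $u$ bounded by $\beta$, this is a sum of $s$ independent symmetric terms bounded by $2\beta/s$. For a fixed finite family $\mathcal U$ of such functions, the maximal inequality for subgaussian variables gives
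\begin{equation}\label{eq:max}
\E\max_{u\in\mathcal U}\Gamma(u)\le2\beta\sqrt{2\log|\mathcal U|/s}.
\end{equation}
Summing over the $J_0=O(\ell)$ increments yields $\E\Gamma(u_{J_0})\le O(\ell^{10}q^2/\sqrt s)$. Together with \eqref{eq:old} and \eqref{eq:un} this shows
\[
\E\,\frac1s\sum_{v\notin S}b(v)\ge-O\Big(\frac\lambda q+\frac{\ell^{10}q^2}{\sqrt s}\Big).
\]
Finally, average \eqref{eq:new} over $v\notin S$, over $S$ and over $X$. The left side becomes $F(s+1)$, and $\Phi_X(S,c)$ becomes $F(s)$.
\end{proof}

\begin{theorem}\label{thm:sample}
Let $\phi$ be a $q$-test of rank $2$ on $U$, and let $|U|\ge s\ge Cq^6\log^{20}(kq)$ for a large absolute constant $C$. A uniform $s$-subset $S$ of $U$ satisfies
\[
\PP\big(\opt(S)\ge\opt(U)+1/4\big)\le\exp\big(-s/(128q^2)\big).
\]
\end{theorem}

\begin{proof}
Sum the bound of Lemma~\ref{lem:step} over all sample sizes from $s$ on, and use Lemma~\ref{lem:iid}. With $\ell=\ell(s)$ we get
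\[
\E\opt(S)-\opt(U)\le O\big(1/\ell+\ell^{10}q^3/\sqrt s\big)\le1/8
\]
if $C$ is large. Exchanging one element of $S$ changes $\opt(S)$ by at most $q/s$. So the martingale that exposes the elements of $S$ one by one has differences at most $q/s$, and Azuma's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $U=V(G)$ and let $s$ and $S$ be as in Theorem~\ref{thm:sample}. Restricting an optimal $(k,m)$-coloring of $G$ to $S$ shows that $\PP(f(G[S])<f(G)-\varepsilon/2)<\varepsilon/2$, because $s\ge q_g(\varepsilon/2)$.

For the other direction, turn any coloring $c$ of $A\subset U$ into a $(k,m)$-coloring $c^*$ of $G[A]$ as follows. If the two colors on a pair contradict its adjacency in $G$, replace both by $1$ for an edge and by $k$ for a non-edge. This operation commutes with restriction and leaves $(k,m)$-colorings unchanged. Define the $q$-test
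\[
\phi(A,c)=\mathbf 1[g(c^*)>f(G)+\varepsilon/2].
\]
Every coloring $c$ of $U$ has $g(c^*)\le f(G)$, so $\opt(U)<\varepsilon/2\le1/4$ by the choice of $q$. If $f(G[S])>f(G)+\varepsilon$, then the testability of $g$, applied to an optimal coloring of $G[S]$, gives $\opt(S)>3/4$. By Theorem~\ref{thm:sample} this happens with probability at most $\exp(-s/(128q^2))\le1/q\le\varepsilon/2$.
\end{proof}

The same argument applies to properties. Here distance is the fraction of unordered pairs that have to be changed.

\begin{corollary}
Let a property of $k$-colored digraphs have an $\varepsilon$-tester with error probability $1/3$ that inspects the subgraph induced by $q\ge2$ random vertices. Then the property of being the shadow of one of its members has such a tester with $O(q^6\log^{20}(kq))$ vertices.
\end{corollary}

\begin{proof}
Let $\phi(A,c)$ be the probability that the tester accepts $c^*$, and accept if $\opt(S)\ge7/12$. If $G$ is the shadow of a member, then $\E\opt(S)\ge2/3$ and Azuma's inequality applies. If $G$ is $\varepsilon$-far from all such shadows, then $\opt(U)\le1/3$ and Theorem~\ref{thm:sample} applies. Graphs smaller than the sample are read in full.
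\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Our witnesses are built from averages over small subgraphs.

\begin{lemma}\label{lem:avg}
Let $\phi$ be an isomorphism invariant $[0,1]$-valued function of colored graphs on $q$ vertices. Let $g(\GG)=\E\phi(\G(q,\GG))$, and $g(\GG)=0$ if $\GG$ has fewer than $q$ vertices. Then $q_g(\varepsilon)\le3q/\varepsilon^3$ for $\varepsilon\le1$.
\end{lemma}

\begin{proof}
Delete random vertices one at a time until $s\ge2q$ remain. By Lemma~\ref{lem:infl}, the values of $g$ form a martingale whose final variance is at most $\sum_{t>s}\frac q{(t-1)(t-q)}\le2q/s$. Now apply Chebyshev's inequality.
\end{proof}

Next we let the vertices of an unlabeled graph carry names. Consider a set of at most $q^{20}$ \emph{names}, let $L=6+\lceil20\log_2q\rceil$, and identify the names with distinct subsets of $[L]$ containing $\{1,2,3,4\}$. Let $K$ be the path $1,2,\dots,L$ with the extra edge $\{2,4\}$. It has maximum degree $3$ and no non-trivial automorphism.

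For a rational distribution $\sigma$ on the names, define a graph $G_\sigma$ as follows. Half of the vertices form the \emph{frame}, a blow-up of $K$ with independent sets $R_1,\dots,R_L$ of equal size. The other half form a clique and carry names in the proportions given by $\sigma$. A named vertex is joined to $R_j$ exactly when $j$ belongs to its name. We take the order of $G_\sigma$ so large that, for the sample sizes below, sampling with and without replacement differ by $o(1)$ in total variation as $q\to\infty$.

Call a graph \emph{readable} if it is isomorphic to an induced subgraph of some $G_\sigma$ with at least two vertices in every $R_j$. A random $q$-sample of $G_\sigma$ is readable with probability $1-o(1)$. In a readable graph, the classes of two or more vertices with equal neighborhoods are exactly the traces of the $R_j$. Indeed, $K$ has no twins, named vertices are pairwise adjacent, and a named vertex is joined to at least four of the $R_j$ while a frame vertex is joined to at most three. Since $K$ is asymmetric, a readable graph determines the indices $j$ and hence all names. So an isomorphism invariant test may refer to them.

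\begin{lemma}\label{lem:hard}
Let $\gamma>0$. Suppose that for infinitely many $q$ we are given a set of names, an invariant $[0,1]$-valued function $\phi_q$ of colored graphs on $q$ vertices that vanishes unless the shadow is readable, a distribution $\sigma_0$, a random distribution $\sigma$, and an integer $s=q^{\gamma-o(1)}$, such that
\begin{enumerate}
\item[(i)] for every value of $\sigma$, the average of $\phi_q$ is $1-o(1)$ in some coloring of $G_\sigma$;
\item[(ii)] the average of $\phi_q$ is $o(1)$ in every coloring of $G_{\sigma_0}$;
\item[(iii)] the total variation distance between $\E\sigma^{\otimes s}$ and $\sigma_0^{\otimes s}$ is $o(1)$.
\end{enumerate}
Then there is a testable $g$ such that $f(G)=\max_{\GG}g(\GG)$ satisfies $q_f(\varepsilon)\ge q_g(\varepsilon/2)^{\gamma-o(1)}$ along a sequence $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Let $g_q$ be the average of $\phi_q$ as in Lemma~\ref{lem:avg}, and put $\varepsilon_q=L^{-1/2}$. Restrict $q$ to an infinite set so sparse that
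\[
\sum_q\varepsilon_q\le1,\qquad\sum_{q'>q}\varepsilon_{q'}=o(\varepsilon_q),\qquad\sum_{q'<q}q'^2=o(1/\varepsilon_q),
\]
and let $g=\sum_q\varepsilon_qg_q$. On graphs with at least $q$ vertices, the terms with $q'\le q$ add up to an average of the kind in Lemma~\ref{lem:avg}, and the remaining terms contribute $o(\varepsilon_q)$. So $g$ is testable and $q_g(\varepsilon_q/8)=O(q/\varepsilon_q^3)\le q^{1+o(1)}$.

Every readable graph contains an induced $4$-cycle. In the graphs belonging to the index $q$, such a cycle contains two adjacent frame vertices. Hence $g_{q'}=O(q'^2/L)=O(q'^2\varepsilon_q^2)$ on all their colorings. By (i) and (ii),
\[
f(G_\sigma)\ge(1-o(1))\varepsilon_q,\qquad f(G_{\sigma_0})=o(\varepsilon_q).
\]
An estimate of $f$ with error and failure probability at most $\varepsilon_q/4$ would tell the two cases apart with probability $1-o(1)$. By (iii), a sample of size $s$ cannot do this. Thus $q_f(\varepsilon_q/4)>s$.
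\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d\to\infty$, let $\F$ be the field of order $2^d$, and put
\[
W=\F^d,\qquad N=|W|=2^{d^2},\qquad h=2^d-1,\qquad q=3\big\lceil(dhN)^{1/3}\big\rceil=N^{1/3+o(1)}.
\]
Choose $B_0\subset\F$ of size $\lfloor2^d/d\rfloor$ and let $B=B_0^d$, so that $|B|=N^{1-o(1)}$. For every $w\colon B\to\F_2$ there is a function $\hat w\colon W\to\F_2$ with
\begin{equation}\label{eq:rm}
\sum_{t\in\F\setminus\{0\}}\hat w(x+tz)=w(x)\qquad(x\in B,\ z\in W\setminus\{0\}).
\end{equation}
To see this, interpolate $w$ by a polynomial of total degree at most $d(|B_0|-1)\le|\F|-2$. Its sum over any line vanishes. Then compose it with an additive map $\F\to\F_2$ that fixes $1$.

\emph{The test.} There are two kinds of names: \emph{points} $(j,u)\in[4]\times W$, and \emph{constraints} $(\beta,x,\beta',x',b)\in(W\times B)^2\times\F_2$. For each one-dimensional subspace of $W$ fix an enumeration $z_1,\dots,z_h$ of its non-zero elements. To a constraint and such a subspace we associate the following cycle of $4h$ points:
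\begin{gather*}
(1,x+z_1),\ (2,x+z_1+\beta),\ \dots,\ (1,x+z_h),\ (2,x+z_h+\beta),\\
(3,x'+z_1),\ (4,x'+z_1+\beta'),\ \dots,\ (3,x'+z_h),\ (4,x'+z_h+\beta').
\end{gather*}
The $(N-1)/h$ cycles of one constraint are pairwise disjoint. The steps from layer $1$ to layer $2$ and from layer $3$ to layer $4$ are \emph{reading} steps. The step from the last point back to the first is the \emph{closing} step.

In a colored graph put $y(uv)=0$ if both $(u,v)$ and $(v,u)$ have color $1$, and $y(uv)=1$ otherwise. On the edges of the shadow, a $(k,m)$-coloring can choose these bits freely. A \emph{check} is a triple $(v,u,u')$ of vertices such that $v$ is named by a constraint and the names of $u,u'$ form a step of one of its cycles. The check is satisfied if, in $\F_2$,
\begin{equation}\label{eq:check}
y(vu)+y(vu')=\begin{cases}y(uu')&\text{for a reading step,}\\ b&\text{for a closing step,}\\ 0&\text{otherwise.}\end{cases}
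\end{equation}
Let $\phi_q=1$ if the shadow is readable and all checks are satisfied, and $\phi_q=0$ otherwise.

The distribution $\sigma_0$ spreads mass $1/2$ uniformly over the points and mass $1/2$ uniformly over the constraints. To define $\sigma$, choose independent uniformly random functions $w,w'\colon W\times B\to\F_2$, and spread the second half only over the constraints with $b=w(\beta,x)+w'(\beta',x')$.

\emph{Condition (i).} Between vertices named $(1,u)$ and $(2,u+\beta)$ put the bit $\widehat{w(\beta,\cdot)}(u)$, and use $w'$ in the same way between layers $3$ and $4$. By \eqref{eq:rm}, the right sides of \eqref{eq:check} sum to zero around every cycle of every constraint that occurs. The cycles of a constraint are disjoint, so the bits $y(vu)$ can be chosen to satisfy all checks.

\emph{Condition (ii).} Fix a coloring of $G_{\sigma_0}$, and choose independently a random vertex of each name. For every $(\beta,x,\beta',x')$ and each of its cycles, one of the two values of $b$ makes the right sides of \eqref{eq:check} sum to $1$. So at least one of the $8h$ corresponding checks on the chosen vertices fails. By averaging, at least a $1/(8h)$ fraction of all checks fail. Three random vertices form a check with probability $\Theta(1/N)$.

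Split $q$ independent random vertices into three equal groups, and let $Z$ count the failed checks $(v,u,u')$ with $v,u,u'$ in the first, second and third group, respectively. Then
\[
\E Z=\Omega\big(q^3/(hN)\big)=\Omega(d).
\]
We claim that if two vertices of a triple are fixed, a random third vertex completes a check with probability $O(1/N)$. If $v$ is fixed, this holds because the name of the missing vertex is determined. If $u,u'$ are fixed, condition on $x$ and $x'$. The point in layer $1$ or $3$ then determines the subspace and the position of the step, and the other point determines $\beta$ or $\beta'$. This proves the claim, and the same bound follows when only one vertex is fixed. Consequently
\[
\operatorname{Var}Z\le(1+O(q^2/N))\,\E Z=(1+o(1))\,\E Z,
\]
and $\PP(Z=0)=o(1)$ by Chebyshev's inequality.

\emph{Condition (iii).} Let $s=\lfloor N|B|/d\rfloor=q^{6-o(1)}$. View each sampled constraint as an edge from $(\beta,x)$ to $(\beta',x')$ in a bipartite multigraph with $N|B|$ vertices on each side. Under both distributions these edges are independent and uniform. The expected number of cycles, double edges included, is at most $\sum_{j\ge1}(s/(N|B|))^{2j}=o(1)$. On a forest the bits $w(\beta,x)+w'(\beta',x')$ are independent and uniform, as are the bits $b$ under $\sigma_0$.

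The theorem now follows from Lemma~\ref{lem:hard} with $\gamma=6$.
\end{proof}

\section{Weak nondeterminism}\label{sec:weak}

We recall the restricted certificates of \cite{KM}. Let $G$ be an $r$-uniform hypergraph and $m\le k^r$. A \emph{node-$(k,m)$-coloring} of $G$ is specified by a map $c\colon V(G)\to[k]$ and a pair $\DD=(\DD_1,\DD_0)$ of maps $[k]^r\to[m]$. It gives a tuple $(v_1,\dots,v_r)$ of distinct vertices the color $\DD_1(c(v_1),\dots,c(v_r))$ if the tuple is an edge, and the color $m+\DD_0(c(v_1),\dots,c(v_r))$ otherwise.

\begin{definition}
A parameter $f$ of $r$-uniform hypergraphs is weakly nondeterministically testable with witness $g$ if $g$ is a testable parameter of $2m$-colored directed $r$-uniform hypergraphs and $f(G)$ is the maximum of $g$ over the node-$(k,m)$-colorings of $G$.
\end{definition}

The bound in \cite{KM} is $q_f(\varepsilon)\le\exp(c_{r,k}\,q_g(\varepsilon/8))$.

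\begin{theorem}\label{thm:weak}
\begin{enumerate}
\item[(a)] If $f$ is weakly nondeterministically testable with witness $g$, $0<\varepsilon\le1/2$ and $q=q_g(\varepsilon/2)$, then $q_f(\varepsilon)\le C_{r,k}\,q^{5/2}\log^7q$, where $C_{r,k}$ depends only on $r$ and $k$.
\item[(b)] For $r=2$ and $k=m=4$ there are such $f$ and $g$ with $q_f(\varepsilon)\ge q_g(\varepsilon/2)^{5/2-o(1)}$ along a sequence $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

\subsection*{The upper bound}

\begin{lemma}\label{lem:step1}
For a test of rank $1$ and $s\ge4q^2$,
\[
F(s)-F(s+1)\le O\Big(\frac1{s\ell^2}+\frac{\ell^7q^{5/2}}{s^2}\Big).
\]
\end{lemma}

\begin{proof}
We follow the proof of Lemma~\ref{lem:step}, with configurations of rank $1$. For $v\in V$ and $a\in[k]$ let $d_v[a]=\Phi_X(R+v)-\Phi_X(R)$, where $R$ is a uniform $p$-subset of $S$ and $v$ has color $a$; the value is $0$ if $v\in R$. Define $b$ and $b^-$ by maximizing over $a$, with $C_0=4$. Then \eqref{eq:new} holds with $\kappa=1$, and \eqref{eq:old} holds as before.

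Compression is now simple. Take $M_n=\ell^42^n$ and $\tau_n=2^{-n}/(6\lambda)$. By Lemma~\ref{lem:hyp}(c) there are $M_n$ sets $R$ on which the empirical version of every $d_v[a]$ is within $D_{\tau_n}$-distance $\lambda$ of $d_v[a]$. Record these sets and their colors, using $O(\ell^5q2^n)$ bits, and put configurations with equal records in one class. Within a class, the variables $d_v[a]$ are at distance at most $2\lambda$. So \eqref{eq:between} and \eqref{eq:un} hold, and both $u_n$ and $u_n-u_{n-1}$ range over $\exp(O(\ell^5q2^n))$ functions.

Let $n_0$ be the least integer with $2^{n_0}\ge\sqrt q$. By \eqref{eq:max},
\begin{equation}\label{eq:fine}
\E\Gamma(u_{J_0}-u_{n_0})\le\sum_{n>n_0}O\Big(2^{-n}\sqrt{\ell^5q2^n/s}\Big)=O\Big(\sqrt{\ell^5q^{1/2}/s}\Big).
\end{equation}

To treat $u_{n_0}$ we use the optimality of $c$. For $v\in S$, the number $\E d_v[a]$ is an increasing affine function of the value of $\Phi_X(S)$ after recoloring $v$ by $a$. So it is maximal at $a=c(v)$. It follows that $b(v)^2$ and $b^-(v)^2$ are at most $4\,\E d_v[c(v)]^2$. Lemma~\ref{lem:infl} and \eqref{eq:un} now give
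\[
\frac1s\sum_{v\in S}u_{n_0}(v)^2=O(1/q).
\]
For a fixed $u\colon V\to[-1,1]$ put $Y_u=s\Gamma(u)-\lambda\sum_{v\in S}u(v)^2$. A pair $\{i,s+i\}$ on which $u$ has values $x,y$ contributes $-\lambda(x^2+y^2)/2\pm z$ to $Y_u$, with a uniform sign and $|z|\le2|x-y|$. Since $\cosh t\le e^{t^2/2}$, we get $\E\exp(\lambda Y_u/8)\le1$. Thus $\E\max_{u\in\mathcal U}Y_u\le8\log|\mathcal U|/\lambda$ for every fixed finite family $\mathcal U$, and
\begin{equation}\label{eq:coarse}
\E\Gamma(u_{n_0})\le O\big(\lambda/q+\ell^7q^{3/2}/s\big).
\end{equation}
The bound in \eqref{eq:fine} is the geometric mean of the two terms in \eqref{eq:coarse}. So \eqref{eq:coarse} also holds for $u_{J_0}$, and we conclude as in Lemma~\ref{lem:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}(a)]
By Lemmas~\ref{lem:iid} and~\ref{lem:step1}, tests of rank $1$ satisfy
\[
\E\opt(S)-\opt(U)\le O(1/\ell+\ell^7q^{5/2}/s).
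\]
So the conclusion of Theorem~\ref{thm:sample} holds for them once $s\ge Cq^{5/2}\log^7(kq)$. For each $\DD$, let $\phi_\DD(A,c)$ indicate that $g$ exceeds $f(G)+\varepsilon/2$ on the coloring of $G[A]$ given by $(c,\DD)$. As in the proof of Theorem~\ref{thm:upper}, all these tests have $\opt(U)<1/4$, and $f(G[S])>f(G)+\varepsilon$ forces $\opt(S)>3/4$ for one of them. This has probability at most $m^{2k^r}\exp(-s/(128q^2))$, which is at most $1/q\le\varepsilon/2$ if $C_{r,k}$ is large. The lower deviation is bounded as before.
\end{proof}

\subsection*{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:weak}(b)]
The proof of Lemma~\ref{lem:hard} applies unchanged to node-$(k,m)$-colorings, so we verify its conditions. Put
\[
N=\lceil q^{3/2}\rceil,\qquad\eta=1/\lceil\sqrt q/\log q\rceil,\qquad s=\lfloor q^{5/2}/\log^3q\rfloor.
\]
The names are \emph{points} $(j,x)\in[2]\times[N]$ and \emph{constraints} $(x_1,x_2,b)\in[N]^2\times\{\pm1\}$. The distribution $\sigma_0$ spreads mass $1/2$ uniformly over each kind. To obtain $\sigma$, choose independent uniform $w_1,w_2\in\{\pm1\}^N$ and multiply the mass of each constraint by $1+\eta\,b\,w_1(x_1)w_2(x_2)$.

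Identify $[4]$ with $\{\pm1\}^2$, and recall that all named vertices are joined to $R_1$. Let $\phi_q$ be the indicator that the shadow is readable and the sample satisfies the following conditions.
\begin{enumerate}
\item For each named vertex $u$, all pairs $(u,u')$ with $u'\in R_1$ have the same color, denoted by $y(u)=(y_1(u),y_2(u))$.
\item If $v$ is named $(x_1,x_2,b)$ and $u$ is named $(j,x_j)$, then $y_j(v)=y_j(u)$.
\item The sum of $b\,y_1(v)y_2(v)$ over all constraint vertices $v$ is at least $\eta q/8$.
\end{enumerate}
For a fixed labeling $y$ and independent sample vertices, the sum in the third condition has variance at most $q=o(\eta^2q^2)$.

For (i), let $\DD_1$ and $\DD_0$ be coordinatewise multiplication. Color the frame by $(1,1)$, the vertices named $(j,x)$ by $(w_j(x),w_j(x))$, and those named $(x_1,x_2,b)$ by $(w_1(x_1),w_2(x_2))$. The first two conditions hold, and the sum has mean $\eta q/4$. So the test accepts with probability $1-o(1)$.

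For (ii), fix $(c,\DD)$ on $G_{\sigma_0}$ and let $a$ be the most frequent node color in $R_1$. With probability $1-o(1)$ the sample contains a vertex of $R_1$ with this color. Acceptance then requires the last two conditions for the fixed labeling $y(u)=\DD_1(c(u),a)$. If the mean of $b\,y_1y_2$ over the constraint vertices is at most $\eta/4$, the sum has mean at most $\eta q/16$, and the third condition fails with probability $1-o(1)$.

Otherwise choose a random vertex $u$ for each point $(j,x)$ and put $w_j(x)=y_j(u)$. The mean of $b\,w_1(x_1)w_2(x_2)$ over the constraint vertices is zero. So at least an $\eta/8$ fraction of them violate the second condition together with a chosen vertex. Let $Z$ count the violating pairs $(v,u)$ with $v$ in the first half of the sample and $u$ in the second. Then
\[
\E Z=\Omega(q^2\eta/N)=\Omega(\log q),\qquad\operatorname{Var}Z\le(1+O(q/N))\,\E Z,
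\]
and so $\PP(Z=0)=o(1)$.

For (iii), let $\xi_1,\xi_2$ be independent averages of $N$ independent uniform signs. The likelihood ratio of $\E\sigma^{\otimes s}$ with respect to $\sigma_0^{\otimes s}$ has second moment
\[
\E\Big(1+\frac{\eta^2\xi_1\xi_2}2\Big)^s\le\E\exp\Big(\frac{s\eta^2\xi_1\xi_2}2\Big)\le\E\exp\Big(\frac{s^2\eta^4\xi_1^2}{8N}\Big)\le\Big(1-\frac{s^2\eta^4}{4N^2}\Big)^{-1/2}.
\]
Since $s\eta^2/N\le1/\log q$, this is $1+o(1)$, and (iii) follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Further research}\label{sec:further}

In both settings our bounds differ by a factor $q^{o(1)}$. We have not optimized the logarithms, and we do not know whether any of them is necessary. The optimal exponent for edge colorings of $r$-uniform hypergraphs with $r\ge3$ remains open. Finally, the parameter in Theorem~\ref{thm:lower} is not defined as the distance to a property, so the exact cost of passing from testing to distance estimation is a separate question.

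\end{document}
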